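\documentclass[11pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\title[A fixed point proof of a theorem of Evens and Lu]
{A fixed point proof of the Evens--Lu theorem on invariants of $K$-orbits in the flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the fixed point group of an involution of a connected reductive group in characteristic different from $2$. Evens and Lu proved that a $K$-orbit in the flag variety is determined by its Springer invariant and any one minimal Schubert variety that meets it, where Schubert varieties are taken relative to a Borel subgroup in a closed $K$-orbit. We give a short proof, without induction or case analysis, based on the Borel fixed point theorem and the conjugacy of maximal tori. We also give a direct proof of their criterion for an orbit of a real form to meet a Bruhat cell.
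\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field ${\bf k}$ with $\operatorname{char}{\bf k}\neq 2$, a connected reductive group $G$ over ${\bf k}$, and an involution $\theta$ of $G$. Write $K=G^\theta$, which may be disconnected, and write $\B$ for the variety of Borel subgroups of $G$. We index the $K$-orbits in $\B$ by a set $V$, the orbit with index $v$ being $K(v)$.

Given a closed orbit $K(v_0)$, Evens and Lu \cite{EL} attach to each $v\in V$ a subset $Y_{v_0}(v)$ of the Weyl group, which records the minimal Schubert varieties meeting $K(v)$. They prove that $v$ can be recovered from the Springer invariant $\phi(v)$ and any single element of $Y_{v_0}(v)$. This extends a result of Richardson and Springer \cite[\S5.2]{RS93} on Hermitian symmetric pairs.

The proof in \cite{EL}, which is the only one known to us, is an induction on length in the Weyl group. It uses the monoidal action and the cross action on $V$, the division of simple roots into seven types relative to an orbit, the behavior of $\phi$ under the two actions, and the description of the closure order on $V$ by subexpressions \cite[Proposition 4.4]{RS93}.

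The proof in this paper uses none of these. To a point of a $K$-orbit we attach a torus in its stabilizer. Given two orbits with the same invariants, the Borel fixed point theorem moves their two tori into one Borel subgroup in $K(v_0)$, and conjugacy of maximal tori then makes them equal. The two orbits now contain dense open subsets of a single orbit of the centralizer of this torus, so they coincide.

The closest earlier use of such tori is by Ressayre \cite[\S\S3--4]{Re}, who studies orbits of spherical subgroups through maximal tori of stabilizers and their centralizers in order to describe Knop's Weyl group action. The standard fact behind our Lemma \ref{le-tori} plays a similar role there, and Lemma \ref{le-open} is the classical openness argument for $\theta$-split Borel subgroups, which goes back to Vust \cite{Vu}. What we add is that the minimality in the definition of $Y_{v_0}(v)$ brings the theorem within reach of these tools.

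A second theorem in \cite{EL} decides, for ${\bf k}=\mathbb{C}$, when an orbit of a real form meets a Bruhat cell. It is deduced there from the monoidal action and from the theorem of \cite{Ma88b,MUV} that determines which orbits of the real form meet which $K$-orbits. We prove it without either, starting from Matsuki's bijection between the two sets of orbits.

Both theorems are stated in \S\ref{sec-results}, and \S\ref{sec-review} lists the background facts. The first theorem is proved in \S\ref{sec-tori}. The second is proved in \S\ref{sec-real}, which is independent of \S\ref{sec-tori}.

\section{Statements of results}\label{sec-results}

\subsection{The sets $W_{v_0}(v)$ and $Y_{v_0}(v)$}
We keep the notation of \cite{EL}. The group $G$ acts on $\B$ on the right by $B^g=g^{-1}Bg$. Let $W$ be the set of $G$-orbits in $\B\times\B$, ordered by inclusion of closures, and let $p(B',B)\in W$ denote the orbit of $(B',B)$. For any maximal torus $H\subset B$, the map $nH\mapsto p(B^n,B)$ identifies $N_G(H)/H$, with its Bruhat order, with $W$. The $B$-orbits in $\B$ and their closures are
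\[
B(w)=\{B'\in\B:\ p(B',B)=w\},\qquad \overline{B(w)}=\bigcup_{u\le w}B(u),\qquad w\in W.
\]
Fix $v_0\in V$ such that $K(v_0)$ is closed, and let $B\in K(v_0)$. For $v\in V$, put
\[
W_{v_0}(v)=\{w\in W:\ K(v)\cap\overline{B(w)}\neq\emptyset\}.
\]
This set is unchanged when $B$ is replaced by a $K$-conjugate. Let $Y_{v_0}(v)$ be the set of its minimal elements.

\subsection{Separation of $K$-orbits}
The Springer invariant of $v\in V$ is $\phi(v)=p(B',\theta(B'))$, for any $B'\in K(v)$. Our main purpose is to prove the following theorem.

\begin{theorem}[{\cite[Theorem 2.2]{EL}}]\label{th-main}
Suppose that $v_1,v_2\in V$ satisfy $\phi(v_1)=\phi(v_2)$, and that $Y_{v_0}(v_1)$ and $Y_{v_0}(v_2)$ have an element in common. Then $v_1=v_2$.
\end{theorem}

Elements of least length in $W_{v_0}(v)$ are minimal, so this includes the corresponding statement for such elements \cite[Corollary 2.3]{EL}.

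\subsection{Orbits of a real form}\label{subsec-real}
Suppose that ${\bf k}=\mathbb{C}$ and $\theta=\sigma\tau$, where $\sigma$ and $\tau$ are commuting anti-holomorphic involutions of $G$ and $G^\sigma$ is a compact real form. Put $G_0=G^\tau$ and $K_0=G_0\cap K$. Let $G_0(v)$ be the $G_0$-orbit in $\B$ that is Matsuki dual to $K(v)$ (see \S\ref{subsec-Matsuki}).

\begin{theorem}[{\cite[Theorem 2.1]{EL}}]\label{th-real}
For $B\in K(v_0)$, $v\in V$ and $w\in W$, the orbit $G_0(v)$ meets $B(w)$ if and only if $w\in W_{v_0}(v)$.
\end{theorem}

\section{Review on algebraic groups and involutions}\label{sec-review}

\subsection{Notation}
For a point or subset $X$ of $\B$ and a subset $L$ of $G$, we write $X\cdot L\subset\B$ for the union of the $L$-translates of $X$. Products inside $G$ are written without a dot. We write $\fg=\Lie G$, and $\fg_\alpha$ for the root spaces of a given maximal torus. If $H$ is a $\theta$-stable maximal torus, then $H^+$ denotes the identity component of $H\cap K$. Thus $(H^k)^+=(H^+)^k$ for $k\in K$.

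\subsection{Standard facts}
From the general theory \cite{Bo} we use the Bruhat decomposition, the Borel fixed point theorem, the conjugacy of maximal tori in a linear algebraic group, and the fact that the centralizer of a torus in $G$ is connected and reductive. We also recall that if $B\in\B$ and $H\subset B$ is a maximal torus, then $[B,B]$ is unipotent, $N_G(B)=B$, and $N_B(H)=H$.

Theorem \ref{th-main} requires two facts about $\theta$.

\begin{enumerate}
\item[(A)] Every Borel subgroup of $G$ contains a $\theta$-stable maximal torus \cite[Corollary 4.4]{Sp85}.
\item[(B)] If $M\subset G$ is a closed connected $\theta$-stable subgroup, then $\Lie(M\cap K)=(\Lie M)^\theta$ \cite[Theorem 5.4.4(ii)]{Sp98}.
\end{enumerate}

\section{The tori $H^+$ and proof of Theorem \ref{th-main}}\label{sec-tori}

\subsection{Three lemmas on tori}

\begin{lemma}\label{le-tori}
Let $L$ be a closed subgroup of a Borel subgroup $B$, and let $b\in B$. If $S$ is a torus such that $S\subset L$ and $S^b\subset L$, then $b=ml$ with $m\in Z_G(S)$ and $l\in L$. In particular, $S^b=S^l$.
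\end{lemma}

\begin{proof}
By conjugacy of maximal tori in $L$, there is $l\in L$ such that $S$ and $S^{bl^{-1}}$ lie in a common torus. Put $m=bl^{-1}\in B$. For $s\in S$, the commutator $s^{-1}m^{-1}sm$ lies both in this torus and in the unipotent group $[B,B]$, so it is trivial.
\end{proof}

\begin{lemma}\label{le-phi}
For $i=1,2$, let $H_i$ be a $\theta$-stable maximal torus of $B_i\in\B$. If $p(B_1,\theta(B_1))=p(B_2,\theta(B_2))$, then there is $g\in G$ with $B_1^g=B_2$ and $(H_1^+)^g=H_2^+$.
\end{lemma}

\begin{proof}
Choose $g$ with $B_1^g=B_2$ and $\theta(B_1)^g=\theta(B_2)$. Both $H_1^g$ and $H_2$ are maximal tori of $B_2\cap\theta(B_2)$. After multiplying $g$ on the right by an element of this group, we may assume that $H_1^g=H_2$.

Applying $\theta$ gives $B_1^{\theta(g)}=B_2$ and $H_1^{\theta(g)}=H_2$. Hence $\theta(g)g^{-1}\in N_{B_1}(H_1)=H_1$, so $g$ and $\theta(g)$ induce the same isomorphism $H_1\to H_2$ by conjugation. This isomorphism therefore commutes with $\theta$, and it maps $H_1^+$ onto $H_2^+$.
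\end{proof}

\begin{lemma}\label{le-open}
Let $H$ be a $\theta$-stable maximal torus of a Borel subgroup $B$, and let $M=Z_G(H^+)$. Then $B\cdot(M\cap K)$ is open and dense in $B\cdot M$.
\end{lemma}

\begin{proof}
The group $M$ is connected, reductive and $\theta$-stable. The homomorphism $h\mapsto h\theta(h)$ maps $H$ into $H^+$, on which every root $\alpha$ of $(M,H)$ is trivial. Hence $\theta(\fg_\alpha)=\fg_{-\alpha}$ for all such $\alpha$. Writing $x=(x+\theta x)-\theta x$ for root vectors $x$ of $M$ that are negative with respect to $B$, we obtain from (B) that
\[
\Lie M=\Lie(M\cap K)+\Lie(M\cap B).
\]
So the $(M\cap K)$-orbit of $B$ is open in the $M$-orbit of $B$, which is irreducible.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}
Fix $B\in K(v_0)$ and $y\in Y_{v_0}(v_1)\cap Y_{v_0}(v_2)$. For $i=1,2$, choose $B_i\in K(v_i)\cap\overline{B(y)}$ and, by (A), a $\theta$-stable maximal torus $H_i\subset B_i$. Put $S_i=H_i^+\subset B_i\cap K$. We are free to conjugate either triple $(B_i,H_i,S_i)$ by an element of $K$.

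\smallskip
\noindent{\it Step 1: we may assume that $S_i\subset B$ and $B_i\in B(y)$.}
The set
\[
\{B'\in K(v_0):\ p(B_i,B')\le y\}
\]
is closed in $\B$, contains $B$, and is stable under $S_i$. By the Borel fixed point theorem, it has an element $B'$ with $S_i\subset B'$. Conjugate $(B_i,H_i,S_i)$ by an element of $K$ that takes $B'$ to $B$. Then $S_i\subset B$ and $p(B_i,B)\le y$. Since $p(B_i,B)\in W_{v_0}(v_i)$ and $y$ is minimal in this set, $p(B_i,B)=y$.

\smallskip
\noindent{\it Step 2: there is $b\in B$ with $B_1^b=B_2$ and $S_1^b=S_2$.}
As $B(y)$ is a $B$-orbit, $B_1^b=B_2$ for some $b\in B$. Since $\phi(v_1)=\phi(v_2)$, Lemma \ref{le-phi} gives $g\in G$ with $B_1^g=B_2$ and $S_1^g=S_2$. Then $g^{-1}b$ lies in $N_G(B_2)=B_2$ and conjugates $S_2$ to $S_1^b$, and both of these tori lie in $B\cap B_2$. By Lemma \ref{le-tori} for the subgroup $B\cap B_2$ of $B_2$, we have $S_1^b=S_2^l$ for some $l\in B\cap B_2$. Replace $b$ by $bl^{-1}$.

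\smallskip
\noindent{\it Step 3: conclusion.}
Both $S_1$ and $S_1^b=S_2$ lie in $B\cap K$. By Lemma \ref{le-tori} for the subgroup $B\cap K$ of $B$, we have $b=mk$ with $m\in M=Z_G(S_1)$ and $k\in K$. After conjugating $(B_2,H_2,S_2)$ by $k^{-1}$, we have
\[
S_2=S_1\qquad\mbox{and}\qquad B_2=B_1^m .
\]
By Lemma \ref{le-open}, the $(M\cap K)$-orbits of $B_1$ and $B_2$ are both open and dense in $B_1\cdot M=B_2\cdot M$. They therefore meet, and $v_1=v_2$. \qed

\section{Real group orbits and proof of Theorem \ref{th-real}}\label{sec-real}

We now work in the setting of \S\ref{subsec-real} and use the classical topology, in which Bruhat cells have the same closures as in the Zariski topology. Recall that $\sigma$ takes every Borel subgroup to an opposite one, and that $\sigma(\fg_\alpha)=\fg_{-\alpha}$ for the roots of any $\sigma$-stable maximal torus.

\subsection{Special Borel subgroups}\label{subsec-Matsuki}
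Call a Borel subgroup {\it special} if it contains a maximal torus stable under both $\sigma$ and $\tau$. Matsuki duality is the following statement.

\begin{proposition}[\cite{Ma79,MUV}]\label{pr-Matsuki}
In each $K$-orbit in $\B$, and in each $G_0$-orbit in $\B$, the special elements form exactly one $K_0$-orbit. The dual orbits $K(v)$ and $G_0(v)$ have the same special elements.
\end{proposition}

The next two lemmas are known in substance (compare \cite{Wo} and \cite{Ma82}, respectively), and we include their proofs.

\begin{lemma}\label{le-G0B}
If $B\in K(v_0)$, then $B$ is special, $K\subset K_0B$, and $G_0B$ is open in $G$.
\end{lemma}

\begin{proof}
A Borel subgroup in a closed $K$-orbit is $\theta$-stable \cite[Corollary 6.6]{Sp85}. Hence $\tau(B)=\sigma(B)$ is opposite to $B$, and the maximal torus $B\cap\sigma(B)$ is stable under $\sigma$ and $\tau$. So every element of $K(v_0)$ is special, and $K(v_0)$ is a single $K_0$-orbit. This gives $K\subset BK_0$ and, on taking inverses, $K\subset K_0B$. Finally, with $\fb=\Lie B$ we have $\fg=\fb+\tau(\fb)=\fb+\Lie G_0$, because $\tau x=(x+\tau x)-x$. Thus $G_0B$ is open.
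\end{proof}

\begin{lemma}\label{le-line}
Let $P$ be a parabolic subgroup of semisimple rank one that contains a special Borel subgroup. Then every Borel subgroup of $P$ is conjugate under $P\cap G_0$ to a special one.
\end{lemma}

\begin{proof}
Let $H\subset P$ be a maximal torus stable under $\sigma$ and $\tau$. Write $P=MN$, where $N$ is the unipotent radical and $M$ is the Levi subgroup containing $H$, with roots $\pm\alpha$. Then $\sigma(M)=M$. The Borel subgroups of $P$ form a projective line, which is the flag variety of $M$ and on which $N$ acts trivially. If $\tau(M)=M$, apply Proposition \ref{pr-Matsuki} to $M$.

Otherwise $\tau(\fg_\alpha)$ and $\tau(\fg_{-\alpha})$ belong to opposite roots different from $\pm\alpha$, so one of them, say $\tau(\fg_\alpha)$, lies in $\Lie N$. For $x\in\fg_\alpha$, the element $\exp(x+\tau x)\in P\cap G_0$ then acts on the line as $\exp x$ does. Each of the two orbits of $\exp\fg_\alpha$ on the line contains an $H$-fixed point, and such a point is special.
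\end{proof}

\subsection{Proof of Theorem \ref{th-real}}
Choose a special $B_1\in K(v)\cap G_0(v)$.

Suppose that $K(v)$ meets $\overline{B(w)}$. By Lemma \ref{le-G0B}, the set $G_0(v)\cdot B=B_1\cdot(G_0B)$ is open and contains $K(v)$. It therefore meets $B(w)$. Since $B(w)$ is $B$-stable, $G_0(v)$ meets $B(w)$.

Conversely, suppose that $G_0(v)$ meets $B(w)$. We use induction on the length of $w$, for all $v$ at once; for arguments of this kind see \cite{Ma88a} and \cite[\S\S2--3]{GM}. If $w=1$, then $B$ is a special element of $G_0(v)$, so $B\in K(v)\cap B(1)$. If $w\neq1$, choose a simple reflection $s$ with $u=sw<w$. Let $\pi$ be the $G$-equivariant map that sends a Borel subgroup to the parabolic subgroup of type $s$ containing it. By the Bruhat decomposition,
\[
\pi(B(w))=\pi(B(u))\qquad\mbox{and}\qquad \overline{B(w)}=\pi^{-1}\bigl(\pi(\overline{B(u)})\bigr).
\]
Since $B_1\in B(w)\cdot G_0$, the first equality shows that $\pi(B_1)=\pi(B_2)$ for some $B_2\in B(u)\cdot G_0$. By Lemma \ref{le-line} we may take $B_2$ to be special, so that its $G_0$-orbit and its $K$-orbit are dual. By induction, $B_2^k\in\overline{B(u)}$ for some $k\in K$. The second equality now gives $B_1^k\in K(v)\cap\overline{B(w)}$. \qed

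\begin{remark}
If one is willing to quote, as in \cite{EL}, the theorem that $G_0(v)$ meets $K(v')$ exactly when $K(v)\subset\overline{K(v')}$ \cite[Corollary 1.4]{MUV}, then the argument of \cite[\S5]{EL} condenses as follows. Since $K\subset BK_0$, the set $X=B(w)\cdot K_0$ is a union of $K$-orbits, finite in number. So $G_0(v)$ meets $B(w)$ if and only if it meets $X$, that is, if and only if $K(v)$ meets $\overline{X}$. As $K_0$ is compact, $\overline{X}=\overline{B(w)}\cdot K_0$, and Theorem \ref{th-real} follows.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo} A. Borel, {\it Linear algebraic groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem{EL} S. Evens and J.-H. Lu, {\it On some invariants of orbits in the flag variety under a symmetric subgroup}, arXiv:1104.2640.

\bibitem{GM} S. Gindikin and T. Matsuki, {\it A remark on Schubert cells and duality of orbits on flag manifolds}, arXiv:math/0208071.

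\bibitem{Ma79} T. Matsuki, {\it The orbits of affine symmetric spaces under the action of minimal parabolic subgroups}, J. Math. Soc. Japan 31 (1979), 331--357.

\bibitem{Ma82} T. Matsuki, {\it Orbits on affine symmetric spaces under the action of parabolic subgroups}, Hiroshima Math. J. 12 (1982), 307--320.

\bibitem{Ma88a} T. Matsuki, {\it Closure relations for orbits on affine symmetric spaces under the action of minimal parabolic subgroups}, Adv. Stud. Pure Math. 14 (1988), 541--559.

\bibitem{Ma88b} T. Matsuki, {\it Closure relations for orbits on affine symmetric spaces under the action of parabolic subgroups. Intersections of associated orbits}, Hiroshima Math. J. 18 (1988), 59--67.

\bibitem{MUV} I. Mirkovi\'c, T. Uzawa and K. Vilonen, {\it Matsuki correspondence for sheaves}, Invent. Math. 109 (1992), 231--245.

\bibitem{Re} N. Ressayre, {\it About Knop's action of the Weyl group on the set of orbits of a spherical subgroup in the flag manifold}, Transform. Groups 10 (2005), 255--265; section numbers refer to arXiv:math/0402390.

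\bibitem{RS93} R. W. Richardson and T. A. Springer, {\it Combinatorics and geometry of $K$-orbits on the flag manifold}, Contemp. Math. 153 (1993), 109--142.

\bibitem{Sp85} T. A. Springer, {\it Some results on algebraic groups with involutions}, Adv. Stud. Pure Math. 6 (1985), 525--543.

\bibitem{Sp98} T. A. Springer, {\it Linear algebraic groups}, 2nd ed., Progress in Math. 9, Birkh\"auser, 1998.

\bibitem{Vu} T. Vust, {\it Op\'eration de groupes r\'eductifs dans un type de c\^ones presque homog\`enes}, Bull. Soc. Math. France 102 (1974), 317--333.

\bibitem{Wo} J. A. Wolf, {\it The action of a real semisimple group on a complex flag manifold. I}, Bull. Amer. Math. Soc. 75 (1969), 1121--1237.

\end{thebibliography}
\end{document}
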